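\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathscr{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator\dvg{div}
\DeclareMathOperator\tr{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[A short proof for the compressible two-fluid model]{A short proof of local well-posedness for the compressible two-fluid model with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
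We consider two immiscible compressible fluids filling $\R^d$, $d\in\{2,3\}$, whose viscosities depend on the density. Initially, the interface is $\cC^{1+\alpha}$, the density is $\alpha$-H\"older continuous on each side, the velocity is in $H^1$ and the divergence of the stress is in $L^2$. Zodji proved local existence and uniqueness for such data when the shear viscosity is almost constant. We give a short, self-contained proof of this theorem, which needs no smallness assumption. It combines one elliptic estimate with a contraction involving a single time derivative. The bounds on the second time derivative then follow from a dilation of time.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Presentation of the model}
This paper is about the Cauchy problem in $\R^d$, $d\in\{2,3\}$, for
\begin{equation}\label{NS}
\begin{cases}
\partial_t c+u\cdot\nabla c=0,\\
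\partial_t\rho+\dvg(\rho u)=0,\\
\partial_t(\rho u)+\dvg(\rho u\otimes u)=\dvg\Pi,
\end{cases}
\qquad \Pi=\mu\,(Du+Du^T)+(\lambda\dvg u-P+\widetilde P)I.
\end{equation}
The concentration $c\in\{0,1\}$ labels the two fluids, $\rho$ is the density and $u$ the velocity. The viscosities $\mu>0$, $\lambda\geqslant0$ and the pressure $P$ are $\cC^2$ functions of $(\rho,c)$ for $\rho>0$, and $\widetilde P$ is a constant. We write $(Du)^{ij}=\partial_ju^i$, $(\dvg F)^i=\partial_jF^{ij}$, $M:M'=M^{ij}M'^{ij}$ and $\abs M^2=M:M$. A dot stands for $\partial_t+u\cdot\nabla$, and $\sigma(t)=\min\{1,t\}$. The norms of $L^q(\R^d)$ and $L^p((0,T),E)$ are denoted by $\norm{\cdot}_q$ and $\norm{\cdot}_{L^p_TE}$.

\subsubsection{Piecewise regularity}
Fix $\alpha\in(0,1)$ and a bounded $\cC^{1+\alpha}$ domain $D_0$ with boundary $\mathcal C_0$. For $0<\gamma\leqslant\alpha$, the algebra $\cC^\gamma_{pw}=\cC^\gamma_{pw,\mathcal C_0}$ is defined by the norm
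\[
\abs g_\gamma=\norm g_\infty+\sup\Big\{\frac{\abs{g(x)-g(y)}}{\abs{x-y}^\gamma}\colon\ 0<\abs{x-y}\leqslant1,\ x,y\text{ on the same side of }\mathcal C_0\Big\},
\]
which increases with $\gamma$. We set
\[
E_\gamma=L^2\cap\cC^\gamma_{pw},\qquad\norm g_{E_\gamma}=\norm g_2+\abs g_\gamma,\qquad p_\gamma=\frac d{1-\gamma},\qquad\beta=\min\{\alpha,1/2\}.
\]
Note that $H^1\subset L^{p_\gamma}$ for $\gamma\leqslant1/2$. The Banach space $L^p_TE_\gamma$ consists of the measurable functions $g(t,x)$ with $\norm{g(t)}_{E_\gamma}\in L^p(0,T)$. Averaging $g$ over the part of the ball $B(x,\delta)$ that lies on the same side as $x$ gives
\begin{equation}\label{interp}
\norm g_\infty\leqslant C\big(\delta^{-d/q}\norm g_q+\delta^\gamma\abs g_\gamma\big),\qquad0<\delta\leqslant1.
\end{equation}

\subsubsection{Notion of solution}
A \emph{Lipschitz solution} on $[0,T]$ is a weak solution of the Cauchy problem for \eqref{NS} such that $c$ is bounded, $\rho\in L^1_{\rm loc}([0,T]\times\R^d)$, and
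\[
u\in(L^\infty\cap H^1)\big((0,T)\times\R^d\big),\qquad Du\in L^1_TL^\infty.
\]
For the data considered below, the mass equation then forces $\rho$ to be bounded and bounded away from zero.

\subsection{Review of known results}
Local solutions of the two-phase problem were first built by Tani \cite{Tani}, for a $\cC^{2+\alpha}$ interface. Hoff \cite{Hoff95} introduced time-weighted energy estimates for discontinuous densities, and propagated $\cC^{1+\alpha}$ curves of discontinuity in the plane \cite{Hoff02}. For constant viscosities, density jumps have also been treated by means of striated regularity, by Danchin, Fanelli and Paicu \cite{DFP}, Liao and Zodji \cite{LZ} and, with heat conduction, Fanelli and Mart\'inez-Martini \cite{FM}.

The theorem that we reprove is due to Zodji \cite[Theorem 1.1]{Z}, and it is the starting point of the global results \cite{Z2,Z3}. In \cite{Z}, the velocity gradient is written in terms of Riesz transforms, which are estimated on patches by \cite{GG} and an extension lemma. This step requires $\mu$ to be close to a constant. A linear theory with time-dependent coefficients and two time derivatives is then obtained by mollification and two homotopy arguments, and the nonlinear terms are differentiated twice in time.

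Our proof borrows from three sources. The Lagrangian formulation and the $L^2$ argument for uniqueness follow \cite{Danchin,DFP,Z}. The piecewise Schauder estimate for elliptic systems is known: see Li and Nirenberg \cite{LN} and, for the sharp exponent, Dong \cite{Dong12,Dong21} and Xiong and Bao \cite{XB}. We prove the version we need in Appendix \ref{app}, by Dong's method, which rests on an observation of Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}. Finally, gaining time regularity from a dilation parameter is a device of Masuda \cite{Masuda} and Angenent \cite{Angenent}.

\subsection{Main result}
We take initial data such that
\begin{equation}\label{data}
\begin{gathered}
c_0=\mathbf 1_{D_0^c},\qquad\rho_0\in\cC^\alpha_{pw},\qquad\inf\rho_0>0,\qquad\mu_*:=\inf\mu(\rho_0,c_0)>0,\\
u_0\in H^1,\qquad P(\rho_0,c_0)-\widetilde P\in L^2,\qquad\dvg\Pi_{|t=0}\in L^2.
\end{gathered}
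\end{equation}

\begin{theo}\label{main}
Under \eqref{data}, there is $T>0$ such that \eqref{NS} has exactly one Lipschitz solution $(c,\rho,u)$ on $[0,T]$. It has the following properties.
\begin{enumerate}
\item $c(t)=\mathbf 1_{D(t)^c}$, where $\mathcal C(t)=\partial D(t)$ is of class $\cC^{1+\alpha}$.
\item $P(\rho,c)-\widetilde P\in\cC([0,T],L^2\cap\cC^\alpha_{pw,\mathcal C(t)})$.
\item $u\in\cC([0,T],H^1)$, $Du\in L^\infty_TL^6\cap L^{16}_TL^8$ and $\sigma^{\alpha/2}Du\in L^4_T\cC^\alpha_{pw,\mathcal C(t)}$.
\item $\dot u\in\cC([0,T],L^2)\cap L^2_TH^1$, $\sqrt\sigma D\dot u\in L^\infty_TL^2$ and $\sigma^{d/4}D\dot u\in L^4_TL^4\subset L^{8/d}_TL^4$.
\item $\sqrt\sigma\,\ddot u\in L^2_TL^2$ and $\sigma\ddot u\in L^\infty_TL^2\cap L^2_TH^1$.
\end{enumerate}
\end{theo}

In (2) the H\"older space moves with the fluid, so continuity in that space is understood after composition with the flow. Continuity in $L^2$ holds in the usual sense as well.

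\begin{rema}
Theorem \ref{main} contains \cite[Theorem 1.1]{Z}, and the smallness condition on the viscosity imposed there is dropped. The weight in (3) is $\sigma^{r/4}$ in \cite{Z}, with an exponent $r\in[2\alpha,8/3)$ that depends on $d$ and $\alpha$. Ours corresponds to $r=2\alpha$. Any solution in the class of \cite{Z} is a Lipschitz solution: $u$ is bounded since $u\in L^\infty_TL^2$ and $Du\in L^\infty_TL^6$; $Du\in L^1_TL^\infty$ since $r<3$; and $\partial_tu=\dot u-u\cdot\nabla u\in L^2_TL^2$.
\end{rema}

\begin{rema}
The condition $\rho_0\in\cC^\alpha_{pw}$ is a standing assumption of \cite{Z} (abstract and Section 1.1.2), although the numbered hypotheses there mention only the pressure and the viscosities. It cannot be omitted. Take constant viscosities and $P=P(\rho)$ with $P(1)=P(2)=\widetilde P$ and $P'(1)>0>P'(2)$. Take $u_0\in\cC^\infty_c$ with $\dvg u_0\neq0$ on a ball $\Omega\subset D_0$, and let $\rho_0\in\{1,2\}$ assume each value with positive measure in every open subset of $\Omega$. If (2) and (3) held, the Jacobian $J$ of the flow and $P(\rho_0/J)$ would be continuous on $\Omega$, so that $P(1/J)=P(2/J)$ there. For small times this forces $J=1$ on $\Omega$, which contradicts $\dvg u_0\neq0$.
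\end{rema}

\subsection*{Outline of the paper}
Section \ref{lagr} reduces Theorem \ref{main} to a statement in Lagrangian coordinates. Section \ref{lin} treats a linear system whose coefficients do not depend on time. Section \ref{nonlin} solves the nonlinear problem and derives all the weighted bounds afterwards. The elliptic estimate is proved in Appendix \ref{app}.

\section{The system in Lagrangian coordinates}\label{lagr}
Let $(c,\rho,u)$ be a Lipschitz solution with flow $X$. Put $\overline g(t,y)=g(t,X(t,y))$ and $v=\overline u$, so that
\begin{equation}\label{flow}
X=y+\int_0^tv,\qquad G:=DX-I=\int_0^tDv.
\end{equation}
We write $J=\det(I+G)$ and $A=(I+G)^{-1}$. The map $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz. Hence the rules
\begin{equation}\label{chain}
\overline{\dot g}=\partial_t\overline g,\qquad\overline{Dg}=D\overline g\,A,\qquad\partial_tJ=J\,\overline{\dvg u},\qquad dx=J\,dy
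\end{equation}
hold for Sobolev functions $g$, and compactly supported Lipschitz test functions are mapped onto themselves. The weak form of \eqref{NS} thus becomes
\[
\partial_t(J\overline c)=\overline c\,\partial_tJ,\qquad\partial_t(J\overline\rho)=0,\qquad\partial_t(J\overline\rho v)=\dvg(J\overline\Pi A^T).
\]
The first two equations say that $\overline c=c_0$ and $\overline\rho=\rho_0/J$. The third one reads
\begin{equation}\label{L}
\rho_0v_t=\dvg\big(a(G)Dv+b(G)\big),\qquad v(0)=u_0,
\end{equation}
where, with $\mu,\lambda,P$ evaluated at $(\rho_0/J,c_0)$,
\begin{align*}
a(G)M&=J\big[\mu\,(MA+(MA)^T)+\lambda\tr(MA)I\big]A^T+\mu_*\big((\tr M)I-M^T\big),\\
b(G)&=-J(P-\widetilde P)A^T.
\end{align*}
The term with $\mu_*$ is the classical null Lagrangian. It does not affect the equation, because $\dvg((\dvg v)I-Dv^T)=0$, but it makes $a_0:=a(0)$ positive at each point. Indeed, $(M+M^T):M\geqslant0$, so
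\begin{equation}\label{pos}
a_0M:M\geqslant\mu_*(M+M^T):M-\mu_*M^T:M=\mu_*\abs M^2.
\end{equation}

Conversely, let $v\in(L^\infty\cap H^1)((0,T)\times\R^d)$ solve \eqref{L}, with $Dv\in L^1_TL^\infty$ and $\abs G\leqslant1/2$. Then \eqref{flow} defines a bi-Lipschitz change of variables, and the same computation shows that $(c_0,\rho_0/J,v)\circ X^{-1}$ is a Lipschitz solution.

\begin{theo}\label{mainL}
Under \eqref{data}, there are $T\in(0,1]$ and a bounded solution $v$ of \eqref{L} with $\abs G\leqslant1/2$ such that:
\begin{enumerate}
\item $Dv\in L^1_TE_\alpha$, and both $G$ and $P(\rho_0/J,c_0)-\widetilde P$ belong to $\cC([0,T],E_\alpha)$;
\item $v\in\cC([0,T],H^1)$, $Dv\in L^\infty_TL^6\cap L^{16}_TL^8$ and $t^{\alpha/2}Dv\in L^4_TE_\alpha$;
\item $v_t\in\cC([0,T],L^2)\cap L^2_TH^1$, $\sqrt t\,Dv_t\in L^\infty_TL^2$ and $t^{d/4}Dv_t\in L^4_TL^4$;
\item $\sqrt t\,v_{tt}\in L^2_TL^2$ and $tv_{tt}\in L^\infty_TL^2\cap L^2_TH^1$.
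\end{enumerate}
The Lagrangian velocity of every Lipschitz solution on $[0,T]$ is equal to $v$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{mainL}]
Existence and uniqueness follow from the discussion above, with $D(t)=X(t,D_0)$. The map $X(t)$ is bi-Lipschitz and of class $\cC^{1+\alpha}$ up to the boundary on each side of $\mathcal C_0$. Composing it with the local parametrizations of $\mathcal C_0$ gives $\cC^{1+\alpha}$ parametrizations of $\mathcal C(t)$.

By \eqref{chain}, the fields $Du$, $\dot u$, $D\dot u$, $\ddot u$, $D\ddot u$ correspond to $Dv\,A$, $v_t$, $Dv_t\,A$, $v_{tt}$, $Dv_{tt}\,A$. The matrix $A$ is continuous in time with values in $\cC^\alpha_{pw}$, and composition with $X^{-1}$ changes Lebesgue and piecewise H\"older norms by bounded factors. This composition also preserves $\cC([0,T],L^2)$, as one sees by approximation with continuous, compactly supported functions. Properties (2)--(5) follow.
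\end{proof}

\section{The linearised system}\label{lin}

\subsection{Statement of the estimates}
A field $a(x)$ of linear maps on $d\times d$ matrices is called \emph{$\gamma$-admissible} if $a\in\cC^\gamma_{pw}$ and $aM:M\geqslant\nu\abs M^2$ for some $\nu>0$. By the Lax--Milgram theorem, the operator
\[
\cT_ah:=Dw,\qquad\text{where }w\in H^1\text{ solves }\ w-\dvg(aDw)=h,
\]
is then bounded from $H^{-1}$ to $L^2$. For $0<T\leqslant1$, let $Y_T$ be the space of fields $F\in L^2_TE_\beta$ with $F_t\in L^2_TL^2$. Let $Z_T$ be the space of fields $v\in H^1((0,T),H^1)$ with $v_t\in\cC([0,T],L^2)$ and $Dv\in L^2_TE_\beta$. They are Banach spaces for the norms
\[
\norm F_{Y_T}=\norm F_{L^2_TE_\beta}+\norm{F_t}_{L^2_TL^2},\qquad
\norm v_{Z_T}=\norm v_{L^\infty_TH^1}+\norm{v_t}_{L^\infty_TL^2}+\norm{v_t}_{L^2_TH^1}+\norm{Dv}_{L^2_TE_\beta}.
\]

\begin{theo}\label{linear}
{\rm(i)} Let $a$ be $\gamma$-admissible, $0<\gamma\leqslant\alpha$. For $2<q\leqslant6$ and $s=d/2-d/q\in(0,1]$,
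\begin{align}
\norm{\cT_a(f+\dvg F)}_{E_\gamma}&\leqslant C\big(\norm f_{L^2\cap L^{p_\gamma}}+\norm F_{E_\gamma}\big),\label{holder}\\
\norm{\cT_a(f+\dvg F)}_q&\leqslant C\big(\norm f_{H^{s-1}}+\norm F_2^{2/q}\norm F_{E_\gamma}^{1-2/q}\big).\label{sobolev}
\end{align}
The constants depend on $a$ only through $\nu$ and $\abs a_\gamma$.

{\rm(ii)} Let $F\in Y_T$ and $v_0\in H^1$ satisfy $\dvg(a_0Dv_0+F(0))\in L^2$. Then
\begin{equation}\label{lineq}
\rho_0v_t-\dvg(a_0Dv)=\dvg F,\qquad v(0)=v_0,
\end{equation}
has a unique solution $v\in Z_T$. It satisfies $\rho_0v_t(0)=\dvg(a_0Dv_0+F(0))$, $\rho_0v_{tt}\in L^2_TH^{-1}$ and
\begin{equation}\label{linest}
\norm v_{Z_T}\leqslant C_0\big(\norm{v(0)}_{H^1}+\norm{v_t(0)}_2+\norm F_{Y_T}\big),
\end{equation}
where $C_0$ does not depend on $T\leqslant1$.
\end{theo}

If some $v\in Z_T$ solves \eqref{lineq} with $F\in Y_T$, the compatibility condition follows by evaluating the equation at $t=0$. So \eqref{linest} applies to every such $v$.

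\subsection{Proof of Theorem \ref{linear}}
\begin{proof}[Proof of \eqref{holder}]
The solution $w$ satisfies $\norm w_{H^1}\leqslant C(\norm f_2+\norm F_2)$ and $\dvg(aDw+F)=w-f$. By Lemma \ref{schauder}, it is enough to bound $\norm w_{p_\gamma}$. For $\gamma\leqslant1/2$ this is Sobolev's inequality. For $\gamma>1/2$, the case $\gamma=1/2$ bounds $Dw$ in $L^\infty$, hence $w$ in $L^2\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{sobolev}]
For $\cT_a\dvg F$, apply H\"older's inequality to the $L^2$ bound and the $L^\infty$ bound given by \eqref{holder}. Next, let $f=\sum_{j\geqslant0}f_j$ be an inhomogeneous Littlewood--Paley decomposition. The $H^{-1}\to L^2$ bound, \eqref{holder} and Bernstein's inequality give
\[
\norm{\cT_af_j}_2\leqslant C2^{-j}\norm{f_j}_2,\qquad\abs{\cT_af_j}_\gamma\leqslant C2^{j(d/2-1+\gamma)}\norm{f_j}_2.
\]
Using \eqref{interp} with $\delta=2^{-j}$, we get $\norm{\cT_af_j}_\infty\leqslant C2^{j(d/2-1)}\norm{f_j}_2$. Thus $\cT_a$ maps $B^{d/2-1}_{2,1}$ to $L^\infty$, and it maps $H^{-1}=B^{-1}_{2,2}$ to $L^2$. For $\theta=1-2/q$, real interpolation \cite[Theorems 5.2.1 and 6.4.5]{BL} gives
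\[
(L^2,L^\infty)_{\theta,q}=L^q,\qquad(B^{-1}_{2,2},B^{d/2-1}_{2,1})_{\theta,q}=B^{s-1}_{2,q}\supset H^{s-1}.
\]
Hence $\cT_a$ maps $H^{s-1}$ to $L^q$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By \eqref{pos}, $a_0$ is $\alpha$-admissible. We use Lions' theorem on variational parabolic problems \cite[Chapter 3]{LM}, with $H^1\subset L^2(\rho_0\,dx)$. It provides, for $F_t\in L^2_TL^2$ and an initial value in $L^2$, a solution $z\in\cC([0,T],L^2)\cap L^2_TH^1$ of
\[
\rho_0z_t=\dvg(a_0Dz+F_t),\qquad\rho_0z(0)=\dvg(a_0Dv_0+F(0)),
\]
with $\rho_0z_t\in L^2_TH^{-1}$ and $\norm z_{L^\infty_TL^2}+\norm z_{L^2_TH^1}\leqslant C(\norm{z(0)}_2+\norm{F_t}_{L^2_TL^2})$. Integrating in time shows that $v=v_0+\int_0^tz$ solves \eqref{lineq}. Since $Dv=\cT_{a_0}(v-\rho_0v_t+\dvg F)$ and $H^1\subset L^{p_\beta}$, estimate \eqref{holder} gives
\[
\norm{Dv}_{E_\beta}\leqslant C\big(\norm v_{H^1}+\norm{v_t}_{H^1}+\norm F_{E_\beta}\big)\qquad\text{for a.e. }t.
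\]
This proves \eqref{linest}. Uniqueness follows from the energy identity.
\end{proof}

\section{The nonlinear system}\label{nonlin}
We now prove Theorem \ref{mainL}. The symbol $\lesssim$ hides constants that depend on the data and on the laws, but not on $T\leqslant1$.

\subsection{Preliminaries}
On each side of $\mathcal C_0$, the coefficients $a$ and $b$ are $\cC^2$ functions of $(\rho_0,G)$. A prime denotes the derivative in $G$. By \eqref{pos}, we can fix $\eps_0\in(0,1/2]$ such that, for $\abs G\leqslant\eps_0$, these functions have bounded derivatives up to order two and $a(G)M:M\geqslant\frac12\mu_*\abs M^2$.

Let $\gamma\leqslant\alpha$. On the ball $\norm G_{E_\gamma}\leqslant\eps_0$, the fields $a(G)$, $a'(G)$ and $b'(G)$ are bounded in $\cC^\gamma_{pw}$, being $\cC^1$ functions of $(\rho_0,G)$. In particular $a(G)$ is $\gamma$-admissible with uniform constants. The mean value formula gives, on this ball,
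\begin{equation}\label{comp}
\norm{a(G_1)-a(G_2)}_{E_\gamma}+\norm{b(G_1)-b(G_2)}_{E_\gamma}\lesssim\norm{G_1-G_2}_{E_\gamma},
\end{equation}
and the same holds for $P(\rho_0/J,c_0)$. Also, $b(0)\in E_\alpha$ by \eqref{data}.

For a matrix field $M(t,y)$, define
\[
\cF(M)=\big(a(G)-a_0\big)M+b(G),\qquad G=\int_0^tM.
\]
Then \eqref{L} is the system \eqref{lineq} with $F=\cF(Dv)$ and $v_0=u_0$.

\begin{lemm}\label{lip}
{\rm(i)} On the ball of radius $\eps\leqslant\eps_0$ of $L^1_TE_\gamma$, the map $\cF$ is Lipschitz into $L^1_TE_\gamma$ with constant $C(\eps+T)$.

{\rm(ii)} Let $R\geqslant1$, $\sqrt TR\leqslant\eps_0/2$ and $\kappa=\beta/(2d)$. On the ball of radius $R$ of $Z_T$, the map $v\mapsto\cF(Dv)$ is Lipschitz into $Y_T$ with constant $CR^2T^\kappa$.
\end{lemm}

\begin{proof}
By \eqref{comp}, at each time,
\begin{equation}\label{Fdiff}
\norm{\cF(M_1)-\cF(M_2)}_{E_\gamma}\lesssim\norm{G_1}_{E_\gamma}\norm{M_1-M_2}_{E_\gamma}+\big(1+\norm{M_2}_{E_\gamma}\big)\norm{G_1-G_2}_{E_\gamma}.
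\end{equation}
Integration in time gives (i).

For (ii), every $v\in Z_T$ satisfies
\begin{equation}\label{small}
\Big\|\int_0^tDv\Big\|_{L^\infty_TE_\beta}\leqslant\sqrt T\norm v_{Z_T},\qquad\norm{Dv}_{L^2_TL^\infty}\lesssim T^\kappa\norm v_{Z_T}.
\end{equation}
The second bound is \eqref{interp} with $q=2$ and $\delta=T^{1/(2d)}$. The first bound and \eqref{Fdiff}, with $M_i=Dv_i$, take care of the $L^2_TE_\beta$ norm. Next,
\begin{equation}\label{H}
\partial_t\cF(M)=\big(a(G)-a_0\big)M_t+H,\qquad H=\big(a'(G)M\big)M+b'(G)M.
\end{equation}
Hence $\abs{\partial_t\cF(M_1)-\partial_t\cF(M_2)}$ is bounded pointwise by a constant times
\[
\abs{G_1}\abs{\partial_t(M_1-M_2)}+\big(\abs{\partial_tM_2}+\abs{M_2}+\abs{M_2}^2\big)\abs{G_1-G_2}+\big(1+\abs{M_1}+\abs{M_2}\big)\abs{M_1-M_2}.
\]
We measure the factors $G$ in $L^\infty_TL^\infty$, and a product of two factors $M$ in $L^2_TL^\infty\times L^\infty_TL^2$. By \eqref{small}, the $L^2_TL^2$ norm of the sum is $\lesssim R^2T^\kappa\norm{v_1-v_2}_{Z_T}$.
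\end{proof}

\subsection{The fixed point}
Set
\[
R=1+2C_0\big(\norm{u_0}_{H^1}+\norm{\rho_0^{-1}\dvg\Pi_{|t=0}}_2+\norm{b(0)}_{E_\beta}\big),
\]
and choose $T$ so that $\sqrt TR\leqslant\eps_0/2$ and the Lipschitz constant in Lemma \ref{lip}(ii) is at most $1/(2C_0)$. For $\norm w_{Z_T}\leqslant R$, let $\Phi(w)$ be the solution of \eqref{lineq} with $F=\cF(Dw)$ and $v_0=u_0$. It exists because $F(0)=b(0)$ and $\dvg(a_0Du_0+b(0))=\dvg\Pi_{|t=0}\in L^2$.

By \eqref{linest}, $\norm{\Phi(0)}_{Z_T}\leqslant R/2$. The values of $\Phi(w)$ and $\partial_t\Phi(w)$ at $t=0$ do not depend on $w$, so \eqref{linest} also shows that $\Phi$ is $\frac12$-Lipschitz. Thus $\Phi$ is a contraction of the ball. Its fixed point $v$ solves \eqref{L}, and
\[
\norm v_{Z_T}\leqslant R,\qquad\norm G_{L^\infty_TE_\beta}\leqslant\eps_0/2,\qquad\rho_0v_{tt}\in L^2_TH^{-1}.
\]

\subsection{Estimates}
In Steps 1--3, constants may also depend on this solution $v$, but not on $t$ or $\tau$.

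\subsubsection*{Step 1: The second time derivative}
For $\tau\in[1/2,1)$, let $w(t)=\tau v(\tau t)$, which is the velocity of the slowed-down flow $X(\tau t)$. Then $\norm w_{Z_T}\leqslant R$ and $G_w(t):=\int_0^tDw=G(\tau t)$. From \eqref{L},
\[
\rho_0w_t=\dvg\big(\tau a(G_w)Dw+\tau^2b(G_w)\big).
\]
In other words, $w$ solves the equation in \eqref{lineq} with
\[
F=\cF(Dw)-(1-\tau)K_\tau,\qquad K_\tau=a_0Dw+\cF(Dw)+\tau b(G_w).
\]
By Lemma \ref{lip}(ii) and \eqref{comp}, $K_\tau$ is bounded in $Y_T$ uniformly in $\tau$. Moreover $(w-v)(0)=(\tau-1)u_0$ and $(w-v)_t(0)=(\tau^2-1)v_t(0)$. Applying \eqref{linest} to $w-v$, we obtain
\[
\norm{w-v}_{Z_T}\leqslant\tfrac12\norm{w-v}_{Z_T}+C(1-\tau).
\]
So $(v_t-w_t)/(1-\tau)$ is bounded in $L^\infty_TL^2\cap L^2_TH^1$. As $\tau\to1$, it tends to $2v_t+tv_{tt}$ in the sense of distributions. Therefore
\[
tv_{tt}\in L^\infty_TL^2\cap L^2_TH^1.
\]
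It follows that both
\[
t\int\rho_0\abs{v_{tt}}^2\leqslant\norm{\rho_0v_{tt}}_{H^{-1}}\norm{tv_{tt}}_{H^1}
\qquad\text{and}\qquad
\frac d{dt}\big(t\norm{v_t}_{H^1}^2\big)=\norm{v_t}_{H^1}^2+2(tv_{tt},v_t)_{H^1}
\]
are integrable on $(0,T)$. In summary,
\begin{equation}\label{N}
N(t):=1+\norm{v_t}_{H^1}+\sqrt t\,\norm{v_{tt}}_2\qquad\text{satisfies}\qquad N\in L^2(0,T),\quad N\lesssim t^{-1/2}.
\end{equation}

\subsubsection*{Step 2: Lebesgue norms of $Dv$}
For a.e.\ $t$, we read \eqref{L} as an elliptic system with the $\beta$-admissible coefficient $a(G(t))$:
\begin{equation}\label{ell}
Dv=\cT_{a(G)}\big(f+\dvg b(G)\big),\qquad f:=v-\rho_0v_t.
\end{equation}
Here $\norm f_2+\norm{b(G)}_{E_\beta}\lesssim1$. So \eqref{sobolev} gives $\norm{Dv}_6\lesssim1$, and in particular $v$ is bounded. Since $\norm{v_t}_2\lesssim1$, the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{GN}
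\norm{v_t}_{p_\gamma}\lesssim N^{d/2-1+\gamma}\leqslant N^{1/2+\gamma}\qquad\text{if }d=2\text{ or }\gamma\leqslant1/2.
\end{equation}
Then \eqref{holder} gives $\norm{Dv}_{E_\beta}\lesssim N^{1/2+\beta}\leqslant N$. By \eqref{interp} with $q=6$ and $\delta=1/N$, we get $\norm{Dv}_\infty\lesssim N^{1/2}$. Hence
\[
\norm{Dv}_8^{16}\leqslant\norm{Dv}_6^{12}\norm{Dv}_\infty^4\lesssim N^2\in L^1(0,T).
\]

\subsubsection*{Step 3: Lebesgue norms of $Dv_t$}
Let $H$ be given by \eqref{H} with $M=Dv$. Step 2 shows that $\norm H_2\lesssim\norm{Dv}_4^2+\norm{Dv}_2\lesssim1$ and $\norm H_{E_\beta}\lesssim N^2$. Differentiating \eqref{L} gives $\rho_0v_{tt}=\dvg(a(G)Dv_t+H)$, that is,
\[
Dv_t=\cT_{a(G)}(f_t+\dvg H),\qquad\text{with}\qquad\norm{f_t}_{H^{-1}}\lesssim N,\quad\norm{f_t}_2\lesssim t^{-1/2}N.
\]
By interpolation, $\norm{f_t}_{H^{s-1}}\lesssim t^{-s/2}N$. So \eqref{sobolev} yields
\begin{equation}\label{Dvt}
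\norm{Dv_t}_q\lesssim t^{-s/2}N+N^{2-4/q}\lesssim t^{-s/2}N,\qquad2<q\leqslant4,\quad s=d/2-d/q.
\end{equation}
Taking $q=4$ and using \eqref{N}, we find $t^{d/4}\norm{Dv_t}_4\lesssim t^{1/4}N\lesssim N^{1/2}\in L^4(0,T)$.

We also claim that
\begin{equation}\label{f}
\norm f_{L^2\cap L^{p_\alpha}}\lesssim t^{-\alpha/2}N^{1/2}.
\end{equation}
As $v$ is bounded, only $\norm{v_t}_{p_\alpha}$ has to be estimated. If $d=2$ or $\alpha\leqslant1/2$, use \eqref{GN} and $N^\alpha\lesssim t^{-\alpha/2}$. Otherwise, take $q=3/(2-\alpha)\in(2,3)$ in \eqref{Dvt}, so that $s=\alpha-1/2$. Sobolev's inequality gives $\norm{v_t}_{p_\alpha}\lesssim\norm{Dv_t}_q\lesssim t^{1/4-\alpha/2}N\lesssim t^{-\alpha/2}N^{1/2}$, as claimed.

\subsubsection*{Step 4: The H\"older exponent $\alpha$}
By \eqref{N}, the right-hand side of \eqref{f} is integrable in time. Keeping $f$ fixed, consider the map
\[
\Psi(M)=\cT_{a_0}\big(f+\dvg\cF(M)\big),
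\]
of which $Dv$ is a fixed point. By \eqref{holder} and Lemma \ref{lip}(i), there is $\eps\leqslant\eps_0$ such that, for all small $T$, $\Psi$ is $\frac12$-Lipschitz on the ball of radius $\eps$ of $L^1_TE_\gamma$, for both $\gamma=\alpha$ and $\gamma=\beta$. We reduce $T$ so that also
\[
\norm{\Psi(0)}_{L^1_TE_\alpha}\leqslant\eps/2,\qquad\norm{Dv}_{L^1_TE_\beta}\leqslant\eps.
\]
Then $\Psi$ has a fixed point in the ball of $L^1_TE_\alpha$. This ball is contained in the ball of $L^1_TE_\beta$, where $Dv$ is the only fixed point. Hence $\norm{Dv}_{L^1_TE_\alpha}\leqslant\eps$.

Consequently $G\in\cC([0,T],E_\alpha)$, and by \eqref{comp} the same is true of $P(\rho_0/J,c_0)-\widetilde P$. Moreover $a(G)$ is now $\alpha$-admissible and $b(G)$ is bounded in $E_\alpha$. From \eqref{ell}, \eqref{holder} and \eqref{f}, we conclude that
\[
t^{\alpha/2}\norm{Dv}_{E_\alpha}\leqslant CN^{1/2}\in L^4(0,T).
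\]
All of (1)--(4) in Theorem \ref{mainL} are now established.

\subsection{Uniqueness}
Let $\hat v$ be the Lagrangian velocity of a Lipschitz solution, and let $\hat G=\int_0^tD\hat v\in\cC([0,T],L^\infty)$. Let $[0,T_1]\subset[0,T]$ be the largest interval on which $\norm{\hat G}_\infty\leqslant\eps_0$. The difference $z=\hat v-v$ vanishes at $t=0$ and solves
\[
\rho_0z_t-\dvg\big(a(\hat G)Dz\big)=\dvg\big((a(\hat G)-a(G))Dv+b(\hat G)-b(G)\big).
\]
Put $e(t)=\int_0^t\norm{Dz}_2^2$, so that $\norm{\hat G-G}_2^2\leqslant e$. Testing with $z$ and using Young's inequality gives
\[
\norm{z(t)}_2^2+e(t)\lesssim\int_0^t\big(1+\norm{Dv}_\infty\big)^2e,\qquad t\leqslant T_1.
\]
Since $Dv\in L^2_TL^\infty$, Gr\"onwall's lemma shows that $z=0$ on $[0,T_1]$. Then $\norm{\hat G(T_1)}_\infty\leqslant\eps_0/2$, which forces $T_1=T$. This completes the proof of Theorem \ref{mainL}, and therefore of Theorem \ref{main}.\qed

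\appendix
\section{The piecewise H\"older estimate}\label{app}
The idea of the proof, due to Dong \cite{Dong12}, is to apply Campanato's method to the tangential derivatives and the normal flux, since these do not jump across the interface.

\begin{lemm}\label{schauder}
Let $0<\gamma\leqslant\alpha$, let $a$ be $\gamma$-admissible, and let $F\in\cC^\gamma_{pw}$ and $g\in L^{p_\gamma}$. If $w\in H^1$ solves $\dvg(aDw+F)=g$, then
\[
\abs{Dw}_\gamma\leqslant C\big(\norm{Dw}_2+K\big),\qquad K:=\abs F_\gamma+\norm g_{p_\gamma},
\]
where $C$ depends only on $d$, $\gamma$, $\nu$, $\abs a_\gamma$ and $D_0$.
\end{lemm}

\begin{proof}
We write $x=(x',x_d)$. The cube with centre $z$ and half-side $r$ is $Q_r(z)$, and $\norm{\cdot}_Q$ denotes the root mean square over $Q$.

\emph{Step 1: Flattening.}
Locally, after a rotation, $\mathcal C_0$ is a graph $x_d=\psi(x')$. It is flattened by the volume-preserving $\cC^{1+\alpha}$ map $\Theta(x)=(x',x_d-\psi(x'))$. In the new variables the system keeps its form, with $a$ and $F$ replaced by $M\mapsto a(MD\Theta)D\Theta^T$ and $FD\Theta^T$, which satisfy the same hypotheses. As $\mathcal C_0$ is compact, every point of $\R^d$ is the centre of such a chart, of fixed size and with uniform bounds; far from $\mathcal C_0$ we take the identity. So we may assume that the system holds in $Q_{2r_0}(0)$, for a fixed $r_0\leqslant1$, and that the interface is a horizontal hyperplane or is absent. It suffices to bound the piecewise H\"older norm of $Dw$ on $Q_{r_0/2}(0)$.

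Let $\cU_aM$ be the matrix obtained from $M$ by replacing its last column with $(aM)e_d$. For $\xi\in\R^d$ we have $\xi\cdot(a(\xi\otimes e_d))e_d\geqslant\nu\abs\xi^2$. Hence $\cU_a$ is invertible, and its inverse is bounded and as regular as $a$. It is thus enough to bound in $\cC^\gamma(Q_{r_0/2}(0))$ the field
\[
U=\cU_aDw+\widehat F,\qquad\text{where }\widehat F:=(Fe_d)\otimes e_d.
\]
Note that $\abs{Dw}\leqslant C(\abs U+K)$.

\emph{Step 2: Coefficients depending only on $x_d$} (see \cite{CKV}).
Let $\bar a=\bar a(x_d)$ be bounded and uniformly positive, and let $h\in H^1(Q_r)$ solve $\dvg(\bar aDh)=0$. We show that $V=\cU_{\bar a}Dh$ satisfies
\begin{equation}\label{laminate}
r\norm{\nabla V}_{L^\infty(Q_{r/2})}\leqslant C\norm V_{Q_r}.
\end{equation}
By scaling, take $r=1$. Difference quotients of $h$ in $x'$ solve the same system. Repeated use of Caccioppoli's inequality therefore bounds each $x'$-derivative of $Dh$, of any order, in $L^2(Q_{1/2})$ by $C\norm{Dh}_{Q_1}\leqslant C\norm V_{Q_1}$. By the equation, the columns of $\partial_dV$ are
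\begin{equation}\label{normal}
\partial_i\partial_dh\quad(i<d)\qquad\text{and}\qquad-\sum_{i<d}(\bar a\,\partial_iDh)e_i.
\end{equation}
So all $x'$-derivatives of $V$ and of $\partial_dV$ are bounded in $L^2(Q_{1/2})$. The embedding $H^1_{x_d}H^2_{x'}\subset L^\infty$ then bounds $\partial_iV$ in $L^\infty(Q_{1/2})$ for $i<d$. Since $\partial_iDh=\cU_{\bar a}^{-1}\partial_iV$, formula \eqref{normal} bounds $\partial_dV$ as well.

\emph{Step 3: Comparison.}
Fix $z\in Q_{r_0}(0)$ and $r\leqslant r_0$, and let $Q=Q_r(z)$. Let $m=m(r)$ be the mean of $U$ over $Q$, and set
\[
\omega(r)=\norm{U-m}_Q,\qquad n(r)=\norm U_Q+K.
\]
We freeze the tangential variables: $\bar a(x)=a(z',x_d)$ and $\bar F(x)=F(z',x_d)$. The points $x$ and $(z',x_d)$ lie on the same side of the interface, so the error $S=(a-\bar a)Dw+F-\bar F$ satisfies $\norm S_Q\leqslant Cr^\gamma n(r)$.

The field $\cU_{\bar a}^{-1}(m-\widehat{\bar F})$ depends only on $x_d$, and its first $d-1$ columns are constant. It is therefore equal to $D\ell$ for a Lipschitz map $\ell$. Moreover $\dvg(\bar aD\ell+\bar F)=0$, because $\bar aD\ell+\bar F$ depends only on $x_d$ and its last column is constant.

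Let $k\in H^1_0(Q)$ solve $\dvg(\bar aDk+S)=g$. The energy estimate and the inequalities of Poincar\'e and H\"older give
\[
\norm{Dk}_Q\leqslant C\big(\norm S_Q+r\norm g_Q\big)\leqslant Cr^\gamma n(r),
\]
since $1-d/p_\gamma=\gamma$. Now $h=w-\ell-k$ solves $\dvg(\bar aDh)=0$, and $V=\cU_{\bar a}Dh$ satisfies
\[
U-m-V=\cU_{\bar a}Dk+\widehat S,\qquad\text{hence}\qquad\norm{U-m-V}_Q\leqslant Cr^\gamma n(r).
\]
Comparing $U$ with the constant $m+V(z)$ and using \eqref{laminate}, we get, for $0<\theta\leqslant1/2$,
\[
\omega(\theta r)\leqslant C\theta\norm V_Q+\theta^{-d/2}\norm{U-m-V}_Q\leqslant C_1\theta\,\omega(r)+C\theta^{-d/2}r^\gamma n(r).
\]

\emph{Step 4: Iteration.}
Fix $\theta$ with $C_1\theta\leqslant\theta^\gamma/2$. Let $r_j=\theta^jr_0$, and write $\omega_j$, $n_j$, $m_j$ for the values at $r_j$. Then
\begin{equation}\label{iter}
\omega_{j+1}\leqslant\tfrac12\theta^\gamma\omega_j+Cr_j^\gamma n_j.
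\end{equation}
Since $\abs{m_{i+1}-m_i}\leqslant\theta^{-d/2}\omega_i$ and $\omega_0\leqslant n_0$, summing \eqref{iter} gives
\[
n_j\leqslant n_0+C\sum_{i\leqslant j}\omega_i\leqslant Cn_0+C\sum_{i<j}r_i^\gamma n_i.
\]
As $\sum r_i^\gamma<\infty$, the discrete Gr\"onwall lemma yields $n_j\leqslant Cn_0$. Going back to \eqref{iter}, we find $\omega_j\leqslant Cr_j^\gamma n_0$ by induction. Thus
\[
\norm U_{Q_r(z)}+r^{-\gamma}\omega(r)\leqslant C\big(\norm{Dw}_2+K\big)\qquad\text{for all }z\in Q_{r_0}(0),\ r\leqslant r_0.
\]
The first term bounds $U$ in $L^\infty$. The second bounds its $\gamma$-H\"older seminorm on $Q_{r_0/2}(0)$, by Campanato's characterization of H\"older functions through mean oscillation \cite[Chapter III]{Giaquinta}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Angenent} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
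\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.
\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Ration. Mech. Anal. 96 (1986), 81--96.
\bibitem{Danchin} R. Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier 64 (2014), 753--791.
\bibitem{DFP} R. Danchin, F. Fanelli and M. Paicu, \emph{A well-posedness result for viscous compressible fluids with only bounded density}, Anal. PDE 13 (2020), 275--316.
\bibitem{Dong12} H. Dong, \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal. 205 (2012), 119--149.
\bibitem{Dong21} H. Dong, \emph{A simple proof of regularity for $C^{1,\alpha}$ interface transmission problems}, Ann. Appl. Math. 37 (2021), 22--30.
\bibitem{FM} F. Fanelli and M. E. Mart\'inez-Martini, \emph{Local well-posedness for viscous heat-conducting fluids with discontinuous densities}, arXiv:2611.11661.
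\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, \emph{Quantitative H\"older estimates for even singular integral operators on patches}, J. Funct. Anal. 283 (2022).
\bibitem{Giaquinta} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{Hoff95} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.
\bibitem{Hoff02} D. Hoff, \emph{Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions}, Comm. Pure Appl. Math. 55 (2002), 1365--1407.
\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.
\bibitem{LZ} X. Liao and S. M. Zodji, \emph{Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density}, arXiv:2405.11900.
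\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol. I}, Springer, 1972.
\bibitem{Masuda} K. Masuda, \emph{On the regularity of solutions of the nonstationary Navier--Stokes equations}, in Approximation Methods for Navier--Stokes Problems, Lecture Notes in Math. 771, Springer, 1980, 360--370.
\bibitem{Tani} A. Tani, \emph{Two-phase free boundary problem for compressible viscous fluid motion}, J. Math. Kyoto Univ. 24 (1984), 243--267.
\bibitem{XB} J. Xiong and J. Bao, \emph{Sharp regularity for elliptic systems associated with transmission problems}, Potential Anal. 39 (2013), 169--194.
\bibitem{Z} S. M. Zodji, \emph{A well-posedness result for the compressible two-fluid model with density-dependent viscosity}, arXiv:2310.12525.
\bibitem{Z2} S. M. Zodji, \emph{Discontinuous solutions for the Navier--Stokes equations with density-dependent viscosity}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, doi:10.4171/AIHPC/145.
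\bibitem{Z3} M. Zodji, \emph{Global-in-time discontinuous solutions for the two-phase model of compressible fluids with density-dependent viscosity}, arXiv:2510.11383.
\end{thebibliography}

\end{document}
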